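\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\begin{center}
{\Large\bf On the collapse of D0 brane spheres,\\ string cascades, and fast scrambling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In simulations, a perturbed sphere of $N$ D0 branes loses its size within a few oscillations, in a time that appears independent of $N$. We solve this collapse at large $N$, with back-reaction. Each passage through the origin triples the total tension of the strings stretched across the sphere. The passages accumulate at a finite time, which we give explicitly in terms of the relative energy $\eta$ of the perturbation. For weak noise, down to $\eta\sim1/N$, the sphere begins to shrink at the time $(\varpi/\log3)\log(1/\eta)+O(1)$, where $\varpi$ is the lemniscate constant. Noise suppressed by a power of $N$ thus gives a $\log N$ law with an exact coefficient. We prove these statements for a closed set of equations that is the exact non-linear matrix dynamics when there are many transverse directions. In nine dimensions the same equations give the leading large $N$ behavior; this we derive by estimating the corrections, not by a proof. We also prove, in nine dimensions and for every $N$, that the unperturbed sphere has no exponential instability.
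\end{abstract}

\section{Introduction and results}

Matrix theory \cite{BFSS} turns the formation of a black hole into a problem in mechanics: an ordered arrangement of D0 branes must lose its order through its own interactions. The fast scrambling conjecture \cite{SS} suggests that a small disturbance needs a time of order $\log N$ to become macroscopic.

Riggins and Sahakian \cite{RS} tested this picture by releasing a perturbed fuzzy sphere from rest. Their simulations gave a thermalization time $\tau_{th}\propto1/s$, where $s$ sets the initial size, with no visible dependence on $N$. They suggested that the logarithm requires a quantum treatment. Other simulations found thermalization in the plane wave model \cite{ABT} and in collisions \cite{AHI}, and a logarithmic scrambling time in equilibrium \cite{GHS}.

The closest analytic work is that of Iizuka, Kabat, Roy and Sarkar \cite{IKRS1,IKRS2}. They found the linear potential due to the strings made in the first passage, up to an undetermined coefficient. They then replaced the pulsation by a sine and argued for parametric resonance, without solving for its back-reaction. The underlying mechanism is familiar from cosmology. A zero crossing with a {\em random} phase triples an oscillator's action on average \cite{KLS}, and the quanta produced trap the field that made them \cite{Beauty}. In this work, we derive the phase averaging from the deterministic dynamics and solve the coupled problem.

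We use the dimensionless time $\tau$ of \cite{RS}, set $t=s\tau$, and measure the matrices in units of $s$. Let $J_i$ be the $N\times N$ spin matrices. We write
\begin{equation}
X_i=f(t)J_i+A_i\quad(i=1,2,3),\qquad Y_a=A_a ,
\end{equation}
where $Y_a$ are the transverse matrices. The sphere has radius $\frac s2\sqrt{N^2-1}\,|f|$. Everything starts at rest, with $f=1$ and with $A$ a Gaussian white noise whose energy is $\eta$ times that of the sphere. In Section 2 we reduce the problem to the {\em closed equations}
\begin{equation}\label{closed}
\ddot f=-2f^3-f\sum_l\omega_l^2u_l^2,\qquad
\ddot u_l=-(\omega_l^2f^2+\mu_l)u_l,\qquad
\mu_l=\sum_{l'}\Lambda_{ll'}u_{l'}^2 ,
\end{equation}
where $\omega_l^2=l(l+1)$ and $0\le\Lambda_{ll'}=\Lambda_{l'l}\le N^2$. The initial data are
\begin{equation}\label{data}
f=1,\quad \dot f=\dot u_l=0,\quad \omega_lu_l=\sqrt{\eta p_l},\qquad
p_l\propto(2l+1)\omega_l^2,\quad\sum_lp_l=1 .
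\end{equation}
Sums run over $l_0\le l\le N-1$, with $l_0=\lceil N^{9/10}\rceil$. This omits from the noise a vanishing fraction $N^{-1/5}$ of the modes.

Theorems 1 and 2 are proved for (\ref{closed}) and (\ref{data}). With many transverse directions, these are exact equations of the matrix model. With six, they are its large $N$ approximation, and Section 5 estimates the error without proving convergence.

\subsection{Results: finite noise}

Let $F(t)$ start from rest at $F=1$. After its $k$-th passage through zero, let it obey $\ddot F=-2F^3-\frac12 3^k\eta\sgn F$, so that
\begin{equation}\label{law}
\dot F^2+F^4+3^k\eta\,|F|=1+\eta .
\end{equation}
Let $\bar a_k$ be the positive root of $x^4+3^k\eta x=1+\eta$, so $\bar a_0=1$. The zeros of $F$ accumulate at the finite time
\begin{equation}\label{tstar}
t_*(\eta)=\int_0^1\!\frac{dx}{\sqrt{1+\eta-x^4-\eta x}}
+2\sum_{k\ge1}\int_0^{\bar a_k}\!\frac{dx}{\sqrt{1+\eta-x^4-3^k\eta x}} .
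\end{equation}

\begin{theorem}
Fix any $\eta>0$ outside a countable set. As $N\to\infty$, $(f,\dot f)\to(F,\dot F)$ uniformly on compact subsets of $[0,t_*)$, and $f(t_*)\to0$.
\end{theorem}

The collapse time is thus $\tau_*=t_*(\eta)/s$. With $\varpi=2\int_0^1dx/\sqrt{1-x^4}=2.622\ldots$, its limits are
\begin{equation}\label{limits}
t_*=\frac{\varpi}{\log3}\log\frac1\eta+O(1)\quad(\eta\to0),\qquad
t_*\sim\frac4{\sqrt\eta}\quad(\eta\to\infty).
\end{equation}
In \cite{RS}, $\tau_{th}$ is read from the autocorrelation of $\Tr(X_1+iY_1)^2$. At large $N$ this function, normalized to one at $t=0$, is $F(t)^2$. We therefore obtain the whole decay curve and the coefficient of the $1/s$ law.

\subsection{Results: weak noise}

When $\eta$ decreases with $N$, the number of passages grows and errors could build up. The next result controls them.

\begin{theorem}
There are positive constants $\kappa,\eta_0,C_1,N_0$ with the following property. For $N\ge N_0$ and $C_1/N\le\eta\le\eta_0$, the first peak of $|f|$ lower than $1-\kappa$ occurs at
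\begin{equation}
t_c=\frac{\varpi}{\log3}\log\frac1\eta+O(1),
\end{equation}
uniformly in $N$ and $\eta$. In particular, for $\eta=N^{-\alpha}$ with $0<\alpha<1$,
\begin{equation}\label{logN}
\tau_c=\frac{\alpha\varpi}{s\log3}\,\log N+O(1/s).
\end{equation}
\end{theorem}

So the logarithm is already present classically, as both an upper and a lower bound. No values of $\eta$ in this range are excluded.

The exponential growth behind (\ref{logN}) is created by the back-reaction. Without it there is none, contrary to what a sinusoidal approximation suggests. Let $F_0$ be the free pulsation, $\dot F_0^2=1-F_0^4$.

\begin{theorem}
In the full nine dimensional model, for every $N$, all Floquet multipliers of the solution $X_i=F_0J_i$ equal one over a full period. If the initial data are changed by at most $\delta\le c_N$, the solution stays within $C_N\delta(1+t)$ of this one for $t\le c_N\delta^{-1/3}$. Here $c_N,C_N>0$ depend only on $N$.
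\end{theorem}

At fixed $N$ the lifetime is therefore at least a power of the perturbation. The limits $N\to\infty$ and $\eta\to0$ do not commute.

\subsection{Results: backgrounds and quantum fluctuations}

For the tidal parameters $m_1,m_2$ and the flux $n$ of \cite{RS}, in the range given in Section 4.4, the term $F^4$ in (\ref{law}) becomes
\begin{equation}\label{W}
W(F)=F^4-\frac{4n}{s}F^3+\frac{2m_1}{s^2}F^2 ,
\end{equation}
and the right side becomes $W(1)+\eta$. The factor of three is unchanged, and $m_2$ drops out. In the supersymmetric quantum theory, the same mean field calculation gives
\begin{equation}\label{quantum}
\dot F^2+F^4+\big(3^k-(-1)^k\big)\frac{64}{3s^3}\,|F|=1 .
\end{equation}
At fixed $s$, the quantum collapse time is then also independent of $N$.

Section 2 sets up the closed equations. Section 3 analyzes one passage through the origin, and Section 4 proves the theorems. Section 5 treats the corrections in nine dimensions, and Section 6 collects conclusions.

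\section{The setup}

With $X_\mu=(X_i,Y_a)$ traceless and hermitian, the equations of motion and the constraint in zero background are
\begin{equation}\label{eom}
\ddot X_\mu=-[X_\nu,[X_\nu,X_\mu]],\qquad [X_\mu,\dot X_\mu]=0 .
\end{equation}
Put $M=\Tr J_iJ_i=N(N^2-1)/4$. The potential energy of $fJ_i$ is $Mf^4/2$, and the Hessian there is $f^2\mathcal H$.

Let $L_i=[J_i,\cdot\,]$, and let $S_i$ be the spin one matrices acting on the index $i$. Linearizing (\ref{eom}) gives $\mathcal H=L^2$ in the transverse directions, and
\begin{equation}
(\mathcal HA)_i=L^2A_i-2(S\cdot L\,A)_i-L_i(L_jA_j)
\end{equation}
in the probe directions. On matrix harmonics of spin $j$, the total spin is $j+1$, $j$ or $j-1$, with $S\cdot L=j$, $-1$ or $-j-1$. The last term acts only on total spin $j$, where it cancels $L^2$. The three eigenvalues are therefore
\begin{equation}\label{spectrum}
j(j-1),\qquad 2,\qquad (j+1)(j+2),
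\end{equation}
as in \cite{IKRS2}. The middle one belongs to gauge rotations. Every eigenvalue has the form $l(l+1)$, and we call $l$ the {\em level}. In nine dimensions there are
\[
6(2l+1)+(2l+5)+(2l-3)=8(2l+1)
\]
physical modes at each level $2\le l\le N-2$.

Now let $A$ evolve linearly, and let it act on the sphere through its average potential energy $\frac12f^2\langle\Tr A\mathcal HA\rangle$. This is the Gaussian approximation, a version of which was studied numerically in \cite{BHS}. By rotational symmetry the average force is along $J_i$. Writing $Mu_l^2$ for the total variance at level $l$, we get (\ref{closed}) and (\ref{data}) with $\Lambda=0$. We have ignored the irregular multiplicities of the top two levels, which hold a fraction $O(1/N)$ of the noise energy.

\subsection{Regime of validity}

We take $g_s$ small enough for (\ref{eom}) to describe the D0 branes. The closure just made is then exact if there are enough transverse directions.

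\begin{proposition}
Let there be $D\ge N^2$ transverse matrices. For a suitable $\Lambda$ with $0\le\Lambda_{ll'}=\Lambda_{l'l}\le N^2$, every solution of (\ref{closed}) gives an exact solution of (\ref{eom}). If instead the transverse matrices start with independent Gaussian white noise in the levels $l\ge l_0$, of relative energy $\eta$, then all $O(D)$ invariant observables converge almost surely, as $D\to\infty$ at fixed $N$, to those of the solution with data (\ref{data}).
\end{proposition}

\begin{proof}
Let $T_{lm}$ be orthonormal hermitian harmonics. Assign one transverse direction to each, and set
\[
X_i=fJ_i,\qquad Y_{lm}=\sqrt{\frac{M}{2l+1}}\;u_l\,T_{lm}.
\]
The constraint holds. The operator $\sum_m[T_{lm},[T_{lm},\cdot\,]]$ commutes with rotations, so it is a scalar on each spin. On $J_i$ it equals $(2l+1)\omega_l^2/M$. Substitution then gives (\ref{closed}), with
\[
\Lambda_{ll'}=\frac{M}{(2l+1)(2l'+1)}\sum_{m,m'}\big\|[T_{lm},T_{l'm'}]\big\|_{HS}^2 .
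\]
Since $\sum_mT_{lm}^2=(2l+1)/N$, we have $\Lambda_{ll'}\le4M/N\le N^2$.

For random data, view $Y$ as a linear map from $su(N)$ to $\mathbb R^D$. An $O(D)$ rotation replaces $Y(0)$ by $(Y^TY)^{1/2}$, which occupies a fixed number of directions. By the law of large numbers, $Y^TY$ converges to its value in the ansatz. Continuous dependence on initial data gives the claim.
\end{proof}

The closed equations conserve the energy, which in units of $M/2$ is
\begin{equation}\label{energy}
E=\dot f^2+f^4+\sum_l(\dot u_l^2+\omega_l^2f^2u_l^2)+\tfrac12\sum_l\mu_lu_l^2 .
\end{equation}

\section{Crossing the origin}

\subsection{A toy example}

We begin with one oscillator in a prescribed $f$:
\begin{equation}
\ddot u+(\omega^2f^2+\mu(t))u=0,\qquad z\equiv\frac{\omega|f|u+i\dot u}{\sqrt{|f|}} .
\end{equation}
Its energy is $|z|^2|f|$, up to the $\mu$ term, so $|z|^2$ acts as a string tension. The jump of $z$ across a zero of $f$ is the standard Bogoliubov transformation \cite{KLS}. We need it with an error bound.

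\begin{lemma}
Let $I$ be an interval of length at most $B$ between two extrema of $f$, containing one zero $t_0$. On $I$, suppose that $|f|,|\dot f|,|\ddot f|\le B$ and $f^2+\dot f^2\ge B^{-2}$, and that $\int_I|\mu|\le\omega^{1/4}$. Put $\varphi=\omega\int_{t_0}^t|f|$ and $b=ze^{i\varphi}$.

For large $\omega$, $b$ equals constants $b_-$ and $b_+$ before and after the window $|f|\le\omega^{-2/5}$, up to relative errors $O(\omega^{-1/5})$, and
\begin{equation}\label{jump}
b_+=\mathcal S(b_-)+O(\omega^{-1/5})|b_-|,\qquad \mathcal S(b)\equiv\sqrt2\,b+i\bar b .
\end{equation}
With $g=|f|+\omega^{-1/2}$ and $v=|\dot f(t_0)|$, we also have on all of $I$
\begin{equation}\label{uniform}
(\dot u^2+\omega^2g^2u^2)/g\le C(v)\,|b_-|^2 .
\end{equation}
The error constants depend on $B$, while $C(v)$ is a continuous function of $v$ alone.
\end{lemma}

\begin{proof}
Outside the window,
\[
\dot b=\frac{\dot f}{2f}\,e^{2i\varphi}\,\bar b+O\Big(\frac{|\mu||b|}{\omega|f|}\Big).
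\]
Let $h=\dot fe^{2i\varphi}/(4i\omega f|f|)$, which is $O(\omega^{-1/5})$. Then
\[
\frac{d}{dt}(b-h\bar b)=O\Big(\frac1{\omega|f|^3}+\frac{|\mu|}{\omega|f|}\Big)|b| .
\]
The coefficient has integral $O(\omega^{-1/5})$, so Gronwall's inequality gives the first claim.

Inside the window put $\xi=\sqrt{\omega v}\,(t-t_0)$, so that $|\xi|=O(\omega^{1/10})$. The equation becomes
\[
u_{\xi\xi}+(\xi^2+\delta V)u=0,\qquad \delta V=O(\omega^{-1/2}|\xi|^3)+\frac{\mu}{\omega v}.
\]
For $\delta V=0$ the solutions are $\sqrt{|\xi|}\,J_{-1/4}(\xi^2/2)$ and $\sgn\xi\,\sqrt{|\xi|}\,J_{1/4}(\xi^2/2)$. They are $O((1+|\xi|)^{-1/2})$, with derivatives $O((1+|\xi|)^{1/2})$. By variation of constants, $\delta V$ changes their coefficients by a relative amount
\[
O\Big(\int\frac{|\delta V|}{1+|\xi|}\,d\xi\Big)=O(\omega^{-1/5}).
\]
This proves (\ref{uniform}).

At the edges of the window $\varphi=\pm\xi^2/2+O(\omega^{-1/5})$. There the two solutions are proportional to $|\xi|^{-1/2}\cos(\xi^2/2-\pi/8)$ and $\sgn\xi\,|\xi|^{-1/2}\cos(\xi^2/2-3\pi/8)$, with errors of relative order $\xi^{-2}=O(\omega^{-1/5})$. Comparing with $u\propto|\xi|^{-1/2}\,{\rm Re}(be^{-i\varphi})$ gives
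\[
(b_-,b_+)=(e^{-i\pi/8},e^{i\pi/8})\quad\text{and}\quad(-e^{-3i\pi/8},e^{3i\pi/8}).
\]
Both pairs satisfy $b_+=\mathcal S(b_-)$, and they form a real basis.
\end{proof}

The proof only integrates forward in time. Hence (\ref{uniform}) also holds on any initial part of $I$ on which the hypotheses hold.

\subsection{Strings and back-reaction}

We return to (\ref{closed}). Let $t_1<t_2<\cdots$ be the zeros of $f$, and set $t_0=0$. We call $[t_k,t_{k+1}]$ the $k$-th {\em swing}. Since $\ddot f/f<0$, each swing has one peak, of height $a_k$. Define
\begin{equation}
\theta_k=\int_{t_k}^{t_{k+1}}|f|\,dt,\qquad
w_{k,l}=z_l\,e^{i\omega_l\int_{t_k}^t|f|}\Big|_{\rm peak},\qquad
K_k=\sum_l|w_{k,l}|^2 .
\end{equation}
Thus $w_{0,l}=\sqrt{\eta p_l}$ and $K_0=\eta$. Write the first equation of (\ref{closed}) as $\ddot f=-2f^3-\Phi\sgn f$, and set $\varepsilon=l_0^{-1/5}$.

\begin{lemma}
Suppose $K_0,\dots,K_k\le B$, and let $N$ be large depending only on $B$. Then, with constants depending only on $B$:
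\begin{itemize}
\item[(i)] $w_{k+1,l}=\mathcal S\big(e^{-i(l+\frac12)\theta_k}w_{k,l}\big)+O(\varepsilon)|w_{k,l}|$.
\item[(ii)] Both $\dot f(t_{k+1})^2$ and $a_k^4+K_ka_k$ equal $1+\eta+O(\varepsilon(K_k+\eta))$.
\item[(iii)] On swing $k$ we have $0\le\Phi\le CK_k$. On any subinterval of it,
\[
\int\chi\,(\Phi-K_k/2)\,dt=O(\varepsilon K_k)\|\chi\|_{C^1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We proceed from one peak to the next. Put $g_l=|f|+\omega_l^{-1/2}$. Starting at peak $k$, assume provisionally that
\begin{equation}\label{boot}
\sum_l(\dot u_l^2+\omega_l^2g_l^2u_l^2)/g_l\le B'K_k .
\end{equation}
At the peak itself the left side is $K_k(1+o(1))$. Assumption (\ref{boot}) implies
\[
\Phi\le B'K_k,\qquad
\sum_lu_l^2\le\frac{B'K_k}{l_0^2(|f|+N^{-1/2})},\qquad
\mu_l\le\frac{N^{1/5}B'K_k}{|f|+N^{-1/2}} .
\]
In (\ref{energy}), the first sum is then at most $B'K_k(|f|+l_0^{-1/2})$, and the second is $O(N^{-3/5}K_k^2)$. So $f,\dot f,\ddot f$ are bounded, $f^2+\dot f^2$ is bounded below, and $\dot f^2=E+o(1)$ at the zero.

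The angle $\arg(\dot f+if)$ increases at a rate of at least $(\dot f^2+2f^4)/(\dot f^2+f^2)$. The next peak therefore arrives in a bounded time. Also $\int\mu_l\,dt=O(N^{1/5}\log N)$, which is less than $l_0^{1/4}$ for large $N$.

Lemma 1 now applies to every $l$. It bounds the left side of (\ref{boot}) by $C(v)K_k$, where $v^2=E+o(1)$ lies in a range independent of $B'$. Choose $B'$ larger than both $2$ and $2\sup C(v)$ over that range. By continuity, (\ref{boot}) cannot fail before the next peak.

Statement (i) is (\ref{jump}), together with $\omega_l=l+\frac12+O(1/l)$. Statement (ii) follows from (\ref{energy}) and the bounds above.

For (iii), note that $K_{k-1}=O(K_k)$ by (i), so the bounds hold on both halves of the swing. The region $|f|\le l_0^{-2/5}$ has length $O(l_0^{-2/5})$ and contributes $O(\varepsilon K_k)$. Elsewhere
\[
\Phi=\tfrac12\sum_l\big(|z_l|^2+{\rm Re}\,z_l^2\big),\qquad
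z_l=w_{k,l}\,e^{-i\omega_l\int_{t_k}^t|f|}\,(1+O(\varepsilon)).
\]
The first term gives $K_k/2$. In the second, one integration by parts gains a factor $O(l_0^{-3/5})$.
\end{proof}

It remains to sum over levels. Let $\hat w_k$ solve recursion (i) without its error term, with $\hat w_0=1$ and the actual phases $\theta_k$. Put $\nu_k=|\hat w_k|^2$ and $\zeta_k=\hat w_k^2$. With $\zeta'=e^{-i(2l+1)\theta_k}\zeta_k$,
\begin{equation}\label{quad}
\nu_{k+1}=3\nu_k+2\sqrt2\,{\rm Im}\,\zeta',\qquad
\zeta_{k+1}=2\zeta'-\bar\zeta'+2\sqrt2\,i\,\nu_k .
\end{equation}
By induction, $\nu_k$ and $\zeta_k$ are linear combinations of the harmonics $e^{i(2l+1)\sigma\cdot\theta}$ with $\sigma\in\{0,\pm1\}^k$. The coefficients do not depend on $l$, and their absolute values sum to at most $\gamma^k$, where
\[
\gamma=3+2\sqrt2 .
\]

Write $\langle\cdot\rangle=\sum_lp_l(\cdot)$. The weights increase with $l$ and are $O(1/N)$. Summation by parts therefore gives $|\langle e^{i(2l+1)\vartheta}\rangle|\le C/(N|\sin\vartheta|)$. Every harmonic in $\zeta'$ has $\sigma_k\ne0$, so
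\begin{equation}\label{avg}
\langle\nu_{k+1}\rangle=3\langle\nu_k\rangle+O\Big(\frac{\gamma^k}{N\Delta_k}\Big),\qquad
\Delta_k=\min_{\substack{\sigma\in\{0,\pm1\}^{k+1}\\ \sigma_k\ne0}}|\sin(\sigma\cdot\theta)| .
\end{equation}
The tension triples provided $\Delta_k$ is not too small. We now show that the dynamics ensures this.

\section{Parameter space}

\subsection{Case I: Finite noise}

\begin{proof}[Proof of Theorem 1]
Let $\bar\theta_k$ be the integral of $|F|$ over its $k$-th swing. For $k\ge1$, the substitution $x=\bar a_ky$ gives
\[
\bar\theta_k=2\int_0^1\frac{y\,dy}{\sqrt{1-y^4+3^k\eta\,\bar a_k^{-3}(1-y)}} ,
\]
and $\bar\theta_0$ is half of the same expression. These functions are analytic for $\eta>0$. As $\eta\to\infty$ we have $\bar a_k\to3^{-k}$, so
\[
\sqrt\eta\,\bar\theta_0\to\tfrac43,\qquad \sqrt\eta\,\bar\theta_k\to\tfrac83\,9^{-k}\quad(k\ge1).
\]
Each of these limits exceeds the sum of all later ones. For $\sigma\ne0$, the function $\sigma\cdot\bar\theta$ is thus asymptotic to a non-zero multiple of $\eta^{-1/2}$, and is not constant. It lies in $\pi\mathbb Z$ only for countably many $\eta$. We exclude these values, for all finite $\sigma$.

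Suppose that $K_j\to3^j\eta$ for $j\le k$, and that $f$ converges up to time $t_k$. By Lemma 2(iii) with $\chi=1$, on swing $k$
\[
\dot f(t)-\dot f(t_k)=-\int_{t_k}^t\big(2f^3+\tfrac12K_k\sgn f\big)\,dt'+O(\varepsilon).
\]
The sign is fixed on the swing, so Gronwall's inequality gives $(f,\dot f)\to(F,\dot F)$ there. The next zero of $F$ is transversal. Hence $t_{k+1}$ converges and $\theta_k\to\bar\theta_k$.

It follows that $\Delta_0,\dots,\Delta_k$ stay bounded away from zero. For fixed $k$, Lemma 2(i) gives $K_{k+1}=\eta\langle\nu_{k+1}\rangle+O(\varepsilon)$. Then (\ref{avg}) gives $K_{k+1}\to3^{k+1}\eta$, which completes the induction.

Finally, $F\to0$ as $t\to t_*$, and $|\dot f|\le\sqrt E$ at all times. So $f(t_*)\to0$.
\end{proof}

A full swing of $F$ lasts $\varpi+O(3^k\eta)$ when $3^k\eta\le1$. It always lasts at most $4\sqrt{1+\eta}/(3^k\eta)$. This proves the convergence of (\ref{tstar}) and the first limit in (\ref{limits}). For large $\eta$, the terms of $\sqrt\eta\,t_*$ tend to $2$ and $4\cdot3^{-k}$. Their sum is $4$, which is the second limit.

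\subsection{Case II: Weak noise}

The free sphere has $\theta_k=\pi/2$ for $k\ge1$, which is exactly resonant in (\ref{avg}). Back-reaction moves each phase away from resonance by an amount proportional to $K_k$. These shifts grow geometrically, so they cannot cancel in $\sigma\cdot\theta$. The argument resembles the one for lacunary Riesz products.

\begin{proof}[Proof of Theorem 2]
Fix a small constant $\kappa_0$. Suppose inductively that, for $j\le k$,
\begin{equation}\label{ind}
K_j\le\kappa_0,\qquad |K_j/(3^j\eta)-1|\le1/100 .
\end{equation}
Then $k=O(\log N)$ and $k\varepsilon\to0$. By Lemma 2, swing $j$ differs from a free swing by $O(K_j)$ in $C^1$. For $j\ge1$ it lasts $\varpi+O(K_j)$.

{\em The phases.} On a swing with $f>0$, the angle $\psi=\arg(\dot f+if^2)$ runs from $0$ to $\pi$, and
\[
\dot\psi=2f+\frac{f^2\Phi}{\dot f^2+f^4}.
\]
Swings with $f<0$ are related to these by symmetry. Integrating and using Lemma 2(iii), we find for $j\ge1$
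\begin{equation}
x_j\equiv\frac\pi2-\theta_j=c_*K_j\big(1+O(K_j+\varepsilon)\big),\qquad
c_*=\frac14\int_{\rm swing}F_0^2\,dt>0 .
\end{equation}
In the same way $x_0\equiv\pi/4-\theta_0=O(\eta)$. For small $\kappa_0$ and large $N$, we thus have $x_j\ge\frac52x_{j-1}$ for $j\ge2$, and $\sum_{j\le k}|x_j|\le\pi/8$.

Let $\sigma_k\ne0$. The number $\sigma\cdot\theta+\sigma\cdot x$ is a multiple of $\pi/4$. If it is not a multiple of $\pi$, then $\sigma\cdot\theta$ is at least $\pi/8$ away from $\pi\mathbb Z$. If it is a multiple of $\pi$, then $\sigma_0=0$, and the distance is
\[
|\sigma\cdot x|\ge x_k-\sum_{1\le j<k}x_j\ge x_k/3 .
\]
In both cases $\Delta_k\ge c\,3^k\eta$, and the same holds for the earlier indices. Divide (\ref{avg}) by $3^{k+1}$ and sum. Because $\gamma<9$, the errors form a convergent series:
\begin{equation}\label{ideal}
3^{-k-1}\langle\nu_{k+1}\rangle=1+O\Big(\frac1{N\eta}\sum_j(\gamma/9)^j\Big)=1+O\Big(\frac1{N\eta}\Big).
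\end{equation}

{\em The accumulated errors.} Regard $e_j=w_{j,l}/\sqrt{\eta p_l}-\hat w_j$ as a vector in $\mathbb R^2$. Let $G_j$ be the real matrix of the step from $\hat w_j$ to $\hat w_{j+1}$. By Lemma 2(i),
\[
e_{j+1}=G_je_j+r_j,\qquad |r_j|^2\le C\varepsilon^2(|e_j|^2+\nu_j).
\]
For any vector $y$ we have $(y+r)(y+r)^T\le(1+\varepsilon)yy^T+(1+\varepsilon^{-1})|r|^2\mathbf 1$. Hence $e_je_j^T\le P_j$, where
\[
P_0=0,\qquad P_{j+1}=(1+\varepsilon)\,G_jP_jG_j^T+C'\varepsilon\,(\Tr P_j+\nu_j)\,\mathbf 1 .
\]
Under $P\mapsto G_jPG_j^T$, the pair $(\Tr P,\;P_{11}-P_{22}+2iP_{12})$ transforms as $(\nu,\zeta)$ does in (\ref{quad}). For $P_j$, this pair is therefore built from the same harmonics, with coefficients whose absolute values sum to $O(j\varepsilon\gamma^j)$. Averaging as in (\ref{avg}),
\[
\langle\Tr P_{j+1}\rangle\le(3+C\varepsilon)\langle\Tr P_j\rangle+C\varepsilon\langle\nu_j\rangle+\frac{Cj\varepsilon\gamma^j}{N\Delta_j}.
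\]
Using $\Delta_j\ge c\,3^j\eta$, $N\eta\ge1$ and $\gamma<9$ again, we get $\langle|e_{k+1}|^2\rangle=O((k+1)\varepsilon\,3^k)$. With (\ref{ideal}), this gives
\[
K_{k+1}=3^{k+1}\eta\,\Big[1+O\Big(\frac1{N\eta}\Big)+O\big(\sqrt{(k+1)\varepsilon}\big)\Big].
\]
The constants do not depend on $k$. For large $C_1$ and $N_0$, the second condition in (\ref{ind}) is therefore preserved.

{\em The time.} The induction continues up to the first $k$ with $K_k>\kappa_0$, and there $K_k\le4\kappa_0$. By Lemma 2(ii),
\[
a_k=1-K_k/4+O(K_k^2+\eta+\varepsilon K_k).
\]
Take $\kappa=\kappa_0/8$, and take $\eta_0$ much smaller than $\kappa_0$. The first peak below $1-\kappa$ then has index $\log_3(1/\eta)+O(1)$. The preceding full swings last $\varpi+O(K_j)$ each, and $\sum_jK_j=O(1)$. This proves the theorem.
\end{proof}

\subsection{Case III: Vanishing noise at fixed $N$}

\begin{proof}[Proof of Theorem 3]
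By (\ref{spectrum}), every linearized mode obeys
\[
\ddot u+l(l+1)F_0^2u=0
\]
for an integer $l\ge0$. This Lam\'e equation was noted for the transverse modes in \cite{PRT}. Integer $l$ is known to mark the edge of a resonance band in preheating \cite{GKLS}, and we can exhibit the periodic solutions directly.

Substituting $u=\sum_rd_rF_0^r$ gives
\[
(r+4)(r+3)\,d_{r+4}=\big[r(r+1)-l(l+1)\big]d_r .
\]
Substituting $u=\dot F_0\sum_rd_rF_0^r$ gives
\[
(r+4)(r+3)\,d_{r+4}=\big[(r+2)(r+3)-l(l+1)\big]d_r .
\]
Each series may start at $r=0$ or $r=1$. For $l\equiv0,1$ mod $4$ a series of the first kind terminates, and for $l\equiv2,3$ mod $4$ one of the second kind does. So every mode has a periodic solution. Its monodromy matrix has determinant one and an eigenvalue one, and is therefore unipotent.

The linear propagator thus has norm at most $C(1+|t-t'|)$. Let $\rho(t)$ be the phase space distance from the free solution. While $\rho\le1$, Duhamel's formula gives
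\[
\rho(t)\le C\delta(1+t)+C'\int_0^t(1+t-t')\,\rho(t')^2\,dt' .
\]
If $\rho\le2C\delta(1+t)$ so far, the last term is at most $4C'C^2\delta^2(1+t)^4$. This is less than $C\delta(1+t)$ as long as $(1+t)^3<1/(4CC'\delta)$. Continuity completes the proof.
\end{proof}

\subsection{Case IV: Backgrounds and quantum fluctuations}

The backgrounds of \cite{RS} add the forces $-2m_1X_i-3in\,\epsilon_{ijk}[X_j,X_k]$ and $-2m_2Y_a$, before rescaling by $s$. The ansatz of Proposition 1 remains exact. The term $f^4$ in the energy becomes $W(f)$ of (\ref{W}), and $\mu_l$ gains the constant $2m_2/s^2$.

Suppose that $n=0$ and $m_1\ge0$, or that $9n^2<4m_1$. Then $fW'(f)>0$ for $f\ne0$, which is the property of the potential used in Lemma 2. The shift of $\mu_l$ is bounded, and its energy vanishes as $N\to\infty$. Moreover, $W$ drops out of the large $\eta$ limits of $\bar\theta_k$. Theorem 1 therefore holds as modified in Section 1.3. For other backgrounds the sphere may stop crossing the origin, and we make no claim.

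For the quantum theory we use the mean field approximation, with $\hbar=1$; this paragraph is a derivation at that level and not a theorem. The bosonic zero point energy is
\[
\frac s2\sum_l8(2l+1)\,\omega_l\simeq\frac83\,sN^3 .
\]
Dividing by the energy $s^4N^3/8$ of the sphere gives $\eta=64/(3s^3)$. The mode functions obey the classical equations, so this tension triples at each crossing. The fermion Hamiltonian is $f(t)$ times a fixed operator, and the fermions remain in their initial eigenstate. Their energy cancels that of the bosons at $F=1$ to leading order, so it is $-\eta F$. The total is $\eta(3^k|F|-F)$. Since $\sgn F=(-1)^k$, we obtain (\ref{quantum}). For large $s$ it gives $\tau_*\simeq3\varpi\log s/(s\log3)$.

\section{Corrections in nine dimensions}

With six transverse directions, the exact equation for the fluctuation is
\begin{equation}
\ddot A+f^2\mathcal HA=-f\,\big(Q(A)-\overline Q\big)-Q_3(A).
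\end{equation}
Here $Q$ consists of double commutators of one $J$ and two $A$'s, $\overline Q$ is its Gaussian mean, and $Q_3$ contains three $A$'s. The closed equations drop the right side. We estimate its effect at fixed $\eta$, over a fixed number of swings. This is large $N$ power counting, not a proof of convergence.

{\em Long strings.} Put $g=|f|+N^{-1/2}$. By (\ref{uniform}), each normalized mode $q_\alpha$ has variance $O(1/(Ng))$. Comparison with a Gaussian unitary matrix gives $\|A\|=O(g^{-1/2})$. A typical frequency is $Ng$, so the loop counting parameter is
\begin{equation}
\frac{\|A\|^2}{(Ng)^2}=O\Big(\frac1{N^2g^3}\Big)=O(N^{-1/2}).
\end{equation}
Its accumulated effect on a mode is of order $\int Ng\,(N^2g^3)^{-1}dt=O(N^{-1/2})$. This counting can fail only through small denominators, which come from cubic resonances or from modes of low level.

{\em Cubic resonances.} At large $N$, a mode of level $l$ is a string whose ends lie a distance $l$ apart on a sphere of diameter $N$ \cite{St}. The cubic vertex joins three strings into an inscribed triangle. For a triangle with angles $\phi_i$ and circumradius $r\le N/2$,
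\begin{equation}
l_1+l_2-l_3=\frac{l_1l_2l_3}{8r^2\cos\frac{\phi_1}2\cos\frac{\phi_2}2\sin\frac{\phi_3}2}\ \ge\ \frac{l_1l_2l_3}{2N^2}.
\end{equation}
A mode driven by two long strings is thus detuned by an amount of the order of its own frequency. Short strings are detuned less. However, those below level $\lambda N$ form only a fraction $\lambda^2$ of all strings, and the vertex scales with the longest side. They add at most a factor $\log N$ to the mean inverse square detuning.

{\em The random force.} Write $Q_\alpha=\sum Q_{\alpha\beta\gamma}q_\beta q_\gamma$. As a map on matrices, $L_i$ has operator norm below $N$. Multiplication by a normalized mode has Hilbert--Schmidt norm $\sqrt N$. Hence $\sum_{\beta\gamma}Q_{\alpha\beta\gamma}^2=O(N^3)$, and by Wick's theorem the force $fQ_\alpha$ fluctuates by $O(\sqrt N)$. The force from $Q_3$ is smaller.

Off resonance, this force displaces a mode of level $l$ by about $\sqrt N/(lg_l)^2$. The displacement is largest at a crossing, where it is $\sqrt N/l$ and the effective frequency is $\sqrt l$. The mode therefore leaves with an action of order $Nl^{-3/2}$. There are $O(l)$ modes per level. Up to logarithms, the energy transferred and the mean square displacement of a D0 brane are
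\begin{equation}
\delta E\sim\sum_ll^2\,Nl^{-3/2}\sim N^{5/2},\qquad
\delta x^2\sim\frac1N\sum_ll\,\frac N{l^2}\sim\log N .
\end{equation}
The first is small compared with the total energy, of order $N^3$. Gauge modes obey the same bound on their displacement, by the constraint $[J_i,f\dot A_i-\dot fA_i]=-[A_\mu,\dot A_\mu]$.

{\em Feedback.} The strings act on a deformation of the sphere through a potential linear in their lengths. Its Hessian per unit mass is $O(1/g)$, with time integral $O(\log N)$. A crossing can therefore amplify $\delta x$ by a power of $\log N$, and after a fixed number of crossings $\delta x=(\log N)^{O(1)}$.

Such a displacement has two effects. It gives the branes an impact parameter, which changes string production by a factor $\exp(-O(\delta x^2/N))\to1$. It also shifts the string phases by amounts of order $\delta x$. These shifts vary slowly compared with the phases $(2l+1)\theta_k$, which are of order $N$, so they do not spoil the averaging in (\ref{avg}).

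All of these corrections to $F(t)$ vanish as $N\to\infty$. In the regime of Theorem 2, the variance of a single level can exceed the mean by $(\gamma/3)^k\le N^{0.61}$. Multiplying $\delta x^2$ by this factor still leaves it far below $N$. We therefore expect (\ref{logN}) in nine dimensions as well, although we have checked that regime in less detail.

\section{Conclusion and outlook}

We have replaced the numerical law $\tau_{th}\propto1/s$ of \cite{RS} by an explicit large $N$ trajectory and collapse time. At finite noise the collapse time is independent of $N$ because the durations of the swings form a convergent, asymptotically geometric series. A logarithm appears when the noise is weak, since the sphere must first amplify it by one factor of three per swing. For noise suppressed by a power of $N$, this gives the $\log N$ law (\ref{logN}). At fixed $N$ and vanishing noise the amplification is absent, and the lifetime is at least a power law.

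Two problems remain open. The first is to turn Section 5 into a proof for six transverse directions. This requires control of the low levels, which shift the phases of all the long strings.

The second is the last stage of thermalization. Our results concern the loss of the sphere's macroscopic size, and they do not establish equilibrium or a thermal Lyapunov exponent. The equilibrium radius expected from 't Hooft scaling is of order $s\sqrt N$. The cascade would need about $\log N/(2\log3)$ crossings to reach it, while the estimates of Section 5 lose a power of $\log N$ at each one. The branes may begin to miss each other before then, and a kinetic description of the strings would be needed to continue.

\begin{thebibliography}{99}
\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind, ``M theory as a matrix model: A conjecture,'' hep-th/9610043.
\bibitem{SS} Y.~Sekino and L.~Susskind, ``Fast scramblers,'' arXiv:0808.2096.
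\bibitem{RS} P.~Riggins and V.~Sahakian, ``On black hole thermalization, D0 brane dynamics, and emergent spacetime,'' arXiv:1205.3847.
\bibitem{ABT} C.~Asplund, D.~Berenstein and D.~Trancanelli, ``Evidence for fast thermalization in the plane-wave matrix model,'' arXiv:1104.5469.
\bibitem{AHI} S.~Aoki, M.~Hanada and N.~Iizuka, ``Quantum black hole formation in the BFSS matrix model,'' arXiv:1503.05562.
\bibitem{GHS} G.~Gur-Ari, M.~Hanada and S.~H.~Shenker, ``Chaos in classical D0-brane mechanics,'' arXiv:1512.00019.
\bibitem{IKRS1} N.~Iizuka, D.~Kabat, S.~Roy and D.~Sarkar, ``Black hole formation at the correspondence point,'' arXiv:1303.7278.
\bibitem{IKRS2} N.~Iizuka, D.~Kabat, S.~Roy and D.~Sarkar, ``Black hole formation in fuzzy sphere collapse,'' arXiv:1306.3256.
\bibitem{KLS} L.~Kofman, A.~Linde and A.~A.~Starobinsky, ``Towards the theory of reheating after inflation,'' hep-ph/9704452.
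\bibitem{Beauty} L.~Kofman, A.~Linde, X.~Liu, A.~Maloney, L.~McAllister and E.~Silverstein, ``Beauty is attractive: Moduli trapping at enhanced symmetry points,'' hep-th/0403001.
\bibitem{BHS} P.~V.~Buividovich, M.~Hanada and A.~Sch\"afer, ``Quantum chaos, thermalization, and entanglement generation in real-time simulations of the BFSS matrix model,'' arXiv:1810.03378.
\bibitem{PRT} C.~Papageorgakis, S.~Ramgoolam and N.~Toumbas, ``Noncommutative geometry, quantum effects and DBI-scaling in the collapse of D0-D2 bound states,'' hep-th/0510144.
\bibitem{GKLS} P.~B.~Greene, L.~Kofman, A.~Linde and A.~A.~Starobinsky, ``Structure of resonance in preheating after inflation,'' hep-ph/9705347.
\bibitem{St} H.~C.~Steinacker, ``String states, loops and effective actions in noncommutative field theory and matrix models,'' arXiv:1606.00646.
\end{thebibliography}

\end{document}
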